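\documentclass[eqsecnum,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\fp{{\rm f.p.}\!}
\def\LI{L_{\rm ISCO}}

\begin{document}

\title{Sharp bound on tidal stretching by the Schwarzschild black hole\\ in holographic massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deformation of a dust body falling into the Schwarzschild black hole in holographic massive gravity, $f=1-2m/r+2Rr+{\cal C}$, for any angular momentum $L$ and without expanding in $R$. We show that the stretching at the horizon is bounded uniformly in the release radius $b$ if and only if $R>0$ and $L$ is below its value on the innermost stable circular orbit. The supremum is then $\kappa(m/Rr_H^2)^{1/4}+O(1)$, where $1.40<\kappa<1.41$ is an explicit constant independent of $L$ and ${\cal C}$. For radial fall we give the solution in closed form, prove that the stretching is completely monotonic in $R$, and show that the known power series in $R$ has radius of convergence $m/b^2$. For every $L\neq0$, in contrast, the stretching of a captured body diverges at a finite value of $R$. We also count the caustics that form in the orbital plane.
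\end{abstract}

\maketitle

\section{Introduction}

Giving the graviton a mass is one of the oldest ways to modify general relativity \cite{FP}. A nonlinear theory free of ghosts was constructed by de Rham, Gabadadze and Tolley \cite{dRGT}, and Vegh \cite{Vegh} combined its potential with a degenerate reference metric in order to model momentum relaxation holographically. In the static black holes of this theory \cite{Vegh,Cai}, the metric function acquires a term $2Rr$ and a constant ${\cal C}$.

A freely falling body feels such terms through tidal forces \cite{MTW}. For radial fall, the geodesic deviation equations have been integrated around the Reissner--Nordstr\"om, Kiselev and Kottler black holes \cite{Crispino,Shahzad,Kottler}, the last case leading to elliptic integrals, and tidal studies of other metrics continue \cite{Afshar,Idrissov}. For general orbits in static spherical spacetimes, Fuchs \cite{Fuchs} reduced the equations to quadratures; see also Refs.~\cite{Bazanski,Cariglia}. Vandeev and Semenova \cite{VS} gave the tidal eigenvalues for any metric function and examined nonradial fall in the Schwarzschild metric numerically and by local series. In work on stellar disruption, flattening normal to the orbital plane has long been studied \cite{LM}, and the Newtonian free-fall solutions \cite{Stone} also display a caustic within that plane \cite{Coughlin}.

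Tidal effects in holographic massive gravity were taken up by Hong, Kim and Park \cite{HKP}. They expanded the solutions for radial fall from rest at $r=b$ to order $R^4$, and concluded from plots that massive gravitons hold radially neighboring geodesics closer together. This leaves open where the expansion is valid, whether the trend holds for all $R$, how far it limits the stretching, and whether it survives angular momentum. The known quadratures are singular at the release point and do not by themselves decide these questions, which to our knowledge have not been answered since.

We answer them here. Let $\Sigma_H$ be the largest principal stretch with which a small dust ball, released at a turning point $r=b$, crosses the horizon $r_H$. Our main result is
\be\label{main}
\sup_b\Sigma_H=
\begin{cases}
\kappa\left(\dfrac{m}{Rr_H^2}\right)^{1/4}+O(1), & R>0\ \mbox{and}\ L<\LI,\\[2mm]
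\infty, & \mbox{otherwise}.
\end{cases}
\ee
The supremum runs over the release radii that lead to capture, $\LI$ belongs to the innermost stable circular orbit (ISCO), $\kappa$ is the number in Eq.~(\ref{kappa}), and the remainder stays bounded as $R\to0$. Sections II and III set up the geodesics and the tidal force. In Sec.~IV we solve the deviation equations for any $L$. Section V treats radial fall. In Sec.~VI we prove Eq.~(\ref{main}), show that angular momentum reverses the trend found in Ref.~\cite{HKP}, and count caustics. Section VII contains a discussion.

\section{Geodesics of the black hole in holographic massive gravity}

In the notation of Ref.~\cite{HKP}, the black hole is
\be\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f(r)=c-\frac{2m}{r}+2Rr,\qquad c\equiv1+{\cal C},
\ee
where $R$ and ${\cal C}$ are proportional to the squared graviton mass. We assume $m>0$, $c>0$ and $R\geq0$. Since $f'>0$, there is a single horizon $r_H$, with Hawking temperature
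\be\label{TH}
T_H=\frac{1}{2\pi}\left(\frac{m}{r_H^2}+R\right).
\ee

A timelike geodesic in the plane $\theta=\pi/2$, with energy $E$ and angular momentum $L\geq0$ per unit mass, obeys
\be
\dot t=\frac{E}{f},\qquad \dot\phi=\frac{L}{r^2},\qquad
\dot r^2=W(r)\equiv E^2-V(r),\qquad V=\frac{f\rho^2}{r^2},\qquad \rho\equiv\sqrt{r^2+L^2}.
\ee
A dot denotes $d/d\tau$. Differentiating the potential gives
\be\label{Vp}
\frac{V'}{f'}=1-L^2\,\frac{Rr^2+cr-3m}{r^2(m+Rr^2)}.
\ee
The numerator on the right equals $rf-r^2f'/2$ and is negative for $r\leq r_H$, so all zeros of $V'$ lie outside the horizon. They are the circular orbits, and they exist exactly when $L\geq\LI$, where
\be\label{isco}
\frac{1}{\LI^2}=\max_{r>0}\frac{Rr^2+cr-3m}{r^2(m+Rr^2)}.
\ee
The fraction is $O(1/r)$ at large $r$ uniformly in $R$, so $\LI$ is continuous for $R\geq0$. Its value at $R=0$ is $\sqrt{12}\,m/c$.

We release the body at $\tau=0$, $\phi=0$ from a turning point $b>r_H$, so that $E^2=V(b)$, and we assume $V'(b)>0$ so that it moves inward. Subscripts $b$ and $H$ denote values at $b$ and $r_H$. The radial function factorizes as
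\bea
W(r)&=&\frac{(b-r)\,p(r)}{r^3},\qquad p(r)=p_0(r)-2Rr^2\left(\frac{L^2}{b}-r\right),\label{cubic}\\
p_0(r)&=&\frac{2m}{b}(r^2+L^2)-\frac{L^2}{b^2}\left(c-\frac{2m}{b}\right)r(r+b).\nonumber
\eea
The body is captured exactly when $p>0$ on $(0,b]$.

The deviation vectors will be expressed through
\be\label{h}
u\equiv\frac{bf'_b}{2f_b},\qquad h(r)\equiv u-\frac{L^2}{\rho^2}.
\ee
The logarithmic derivative of $V$ gives
\be\label{hb}
h_b=\frac{bV'(b)}{2E^2}>0.
\ee
At any other zero $r_1\in(0,b)$ of $W$ the sign of $h$ is opposite. Indeed, $V(r_1)=V(b)$ can be rearranged to
\be\label{h1}
\frac{L^2}{r_1^2+L^2}=\frac{b^2}{f_b}\,\frac{f_b-f(r_1)}{b^2-r_1^2}
=\frac{b^2}{f_b}\,\frac{2m/(br_1)+2R}{b+r_1}
>\frac{b^2}{f_b}\,\frac{2m/b^2+2R}{2b}=u,
\ee
which says that $h(r_1)<0$.

\section{Tidal force on a body with angular momentum}

Let $v^\mu$ be the four-velocity. Following Marck \cite{Marck}, we span the rest space of the body by
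\be
e^\mu_{\hat1}=\frac r\rho\left(\frac{\dot r}{f},E,0,0\right),\qquad
e^\mu_{\hat2}=\left(0,0,\frac1r,0\right),\qquad
e^\mu_{\hat3}=\frac{(\partial_\phi)^\mu+Lv^\mu}{\rho}.
\ee
This orthonormal triad is regular at the future horizon in ingoing coordinates. The vector $e_{\hat2}$ is parallel along the geodesic. From $(\nabla_v\partial_\phi)^r=-fL/r$ one finds that the other two rotate,
\be\label{rot}
De_{\hat1}=\omega e_{\hat3},\qquad De_{\hat3}=-\omega e_{\hat1},\qquad \omega=\frac{EL}{\rho^2},\qquad D\equiv\nabla_v .
\ee

A separation vector $\eta$ orthogonal to $v$ obeys $D^2\eta=K\eta$. The tidal matrix $K$ is diagonal in this triad, with entries \cite{Fuchs,VS}
\bea
K_1&=&-\frac{\rho^2f''}{2r^2}+\frac{L^2f'}{2r^3}
=\frac{2m}{r^3}+\frac{L^2}{r^2}\left(\frac{3m}{r^3}+\frac Rr\right),\nonumber\\
K_2&=&-\frac{\rho^2f'}{2r^3}+\frac{L^2(f-1)}{r^4}
=-\frac{m}{r^3}-\frac Rr-\frac{L^2}{r^2}\left(\frac{3m}{r^3}-\frac Rr-\frac{\cal C}{r^2}\right),\\
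K_3&=&-\frac{f'}{2r}=-\frac{m}{r^3}-\frac Rr.\nonumber
\eea
Thus $R$ drops out of the radial force, and ${\cal C}$ out of all three forces, only when $L=0$. In components,
\bea
\ddot\eta^{\hat1}-2\omega\dot\eta^{\hat3}-\dot\omega\eta^{\hat3}-\omega^2\eta^{\hat1}&=&K_1\eta^{\hat1},\nonumber\\
\ddot\eta^{\hat3}+2\omega\dot\eta^{\hat1}+\dot\omega\eta^{\hat1}-\omega^2\eta^{\hat3}&=&K_3\eta^{\hat3},\qquad\qquad
\ddot\eta^{\hat2}=K_2\eta^{\hat2}.\label{gde}
\eea
The terms containing $\omega$ couple the two directions in the orbital plane. They are absent from the equations integrated in Ref.~\cite{VS}, and we keep them.

A dust body with no initial internal motion has $D\eta=0$ at $\tau=0$. We describe it by the deformation matrix $J$ and its largest singular value,
\be
\eta^{\hat i}(\tau)=J_{ij}(\tau)\,\eta^{\hat j}(0),\qquad \Sigma=\|J\|.
\ee
A small ball becomes an ellipsoid whose longest axis is $\Sigma$ times the initial diameter. Note that $\Sigma\geq|J_{ij}|$ for all $i,j$.

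\section{Geodesic deviation equations and their exact solutions}

We use the standard fact that a Killing vector solves the deviation equation along any geodesic and supplies a first integral of it \cite{Fuchs,Cariglia}. The rotations that tilt the orbital plane give $\eta^{\hat2}=r\cos\phi$ and $r\sin\phi$, whence
\be\label{J22}
J_{22}=\frac rb\cos\phi .
\ee
Let $\xi$ and $\psi$ be the parts of $\partial_t$ and $\partial_\phi$ orthogonal to $v$. Their components along $(e_{\hat1},e_{\hat3})$ are
\be\label{killing}
\xi=\left(-\frac{r\dot r}{\rho},-\frac{EL}{\rho}\right),\quad \psi=(0,\rho),\qquad
D\xi=\left(\frac{\rho f'}{2r},0\right),\quad D\psi=\left(-\frac{EL}{\rho},\frac{r\dot r}{\rho}\right).
\ee
Because $\rho_bf'_b/2b=E^2u/\rho_b$, the combination $L\xi+Eu\psi$ has vanishing covariant derivative at $\tau=0$, where it equals $E\rho_bh_b\,e_{\hat3}$. The third column of $J$ is therefore
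\be\label{J3}
J_{13}=-\frac{Lr\dot r}{E\rho\,\rho_bh_b},\qquad J_{33}=\frac{\rho\,h}{\rho_bh_b}.
\ee

For the first column we write, wherever $\dot r\neq0$,
\be\label{J1}
\eta=(J_{11},J_{31})=\alpha\,\xi+\beta\,\psi .
\ee
Since $K$ is symmetric, $\xi\cdot D\eta-\eta\cdot D\xi$ and $\psi\cdot D\eta-\eta\cdot D\psi$ are constant. We evaluate them at $\tau=0$ and use $\xi\cdot D\psi=\psi\cdot D\xi=0$ and $\xi\cdot\xi=E^2-f$ to get
\be
(E^2-f)\dot\alpha-EL\dot\beta=-\frac{E^2u}{\rho_b},\qquad
-EL\dot\alpha+\rho^2\dot\beta=\frac{EL}{\rho_b}.
\ee
The determinant of this system is $r^2W$, and its solution is
\be\label{ab}
\dot\alpha=-\frac{E^2}{\rho_b}\frac{\rho^2h}{r^2W},\qquad
\dot\beta=\omega\dot\alpha+\frac{EL}{\rho_b\rho^2}.
\ee

Equations (\ref{gde}) and the initial data are invariant under $\tau\to-\tau$, $\eta^{\hat3}\to-\eta^{\hat3}$. Hence $\alpha$ and $\beta$ are odd in $\tau$, which fixes the integration constants. Now $(b-r)^{1/2}$ extends to an odd analytic function of $\tau$, so the odd primitive is the Hadamard finite part
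\be
\fp\int_r^b\frac{g(y)\,dy}{(b-y)^{3/2}}\equiv\int_r^b\frac{g(y)-g(b)}{(b-y)^{3/2}}\,dy-\frac{2g(b)}{\sqrt{b-r}}.
\ee
During the first inward motion we thus have
\be\label{J11}
J_{11}=\frac{r\sqrt W}{\rho}\,\alpha,\qquad
\alpha=-\frac{E^2}{\rho_b}\,\fp\int_r^b\frac{\rho^2h}{y^2W^{3/2}}\,dy .
\ee
Here and below, functions under an integral sign are evaluated at the integration variable.

The area factor in the orbital plane is $A=J_{11}J_{33}-J_{13}J_{31}$. Since $\det(\xi,\psi)=-r\dot r$, setting $Q=\rho_b(L\beta-Eu\alpha)/E$ and using Eq.~(\ref{ab}) gives
\be\label{area}
A=\frac{r\dot r\,Q}{\rho_b^2h_b},\qquad
\dot Q=\frac{E^2\rho^2h^2}{r^2W}+\frac{L^2}{\rho^2}>0 .
\ee

\section{Massive graviton effects on radial fall}

For $L=0$ the constant ${\cal C}$ cancels from $W$, which becomes
\be\label{W0}
W_0(r)=f_b-f(r)=2(b-r)\left(R+\frac{m}{br}\right).
\ee
The equations decouple, and for arbitrary initial data their solutions are
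\be\label{radgen}
\eta^{\hat1}=\eta^{\hat1}(b)\,S+\dot\eta^{\hat1}(b)\,\frac{2\sqrt{W_0}}{f'_b},\qquad
\eta^{\hat i}=\eta^{\hat i}(b)\,\frac rb+\dot\eta^{\hat i}(b)\,\sigma\quad(i=2,3),
\ee
with
\be\label{Ssig}
S=-\frac{f'_b}{2}\sqrt{W_0}\;\fp\int_r^b\frac{dy}{W_0^{3/2}},\qquad
\sigma=br\int_r^b\frac{dy}{y^2\sqrt{W_0}}.
\ee
These are the two integrals that were expanded to order $R^4$ in Ref.~\cite{HKP}. To evaluate them we put
\be
r=b\cos^2\vartheta,\quad k^2=\frac{b^2R}{m+b^2R},\quad k'^2=1-k^2,\quad
\Delta=\sqrt{1-k^2\sin^2\vartheta},\quad N=1+(1-2k^2)\sin^2\vartheta,
\ee
so that $W_0=bf'_b\Delta^2\tan^2\vartheta$, and we define
\be
G(\vartheta)=\int_0^\vartheta\frac{N}{\Delta}\,d\vartheta
={\sf E}+\frac{k'^2}{k^2}({\sf F}-{\sf E}).
\ee
Here ${\sf F}(\vartheta,k)$ and ${\sf E}(\vartheta,k)$ are Legendre's elliptic integrals of the first and second kind. The substitution turns $S$ into $-\Delta\tan\vartheta$ times the odd primitive of $\cos^4\vartheta/(\Delta^3\sin^2\vartheta)$, and $\sigma$ into $2r(bf'_b)^{-1/2}\int_0^\vartheta d\vartheta/(\Delta\cos^2\vartheta)$. Differentiation verifies that
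\be\label{ids}
\frac{d}{d\vartheta}\left(G+\frac{N\cot\vartheta}{\Delta}\right)=-\frac{\cos^4\vartheta}{\Delta^3\sin^2\vartheta},\qquad
\frac{d}{d\vartheta}(\Delta\tan\vartheta)=\frac{k^2\cos^2\vartheta+k'^2\sec^2\vartheta}{\Delta}.
\ee
We thus obtain, for every $R\geq0$,
\be\label{closed}
S=N+G\,\Delta\tan\vartheta,\qquad
\sigma=\frac{r}{k'}\sqrt{\frac{2b}{m}}\left(\Delta\tan\vartheta-{\sf E}+k'^2{\sf F}\right).
\ee
At $k=0$ these become $S=1+\frac12\sin^2\vartheta+\frac32\vartheta\tan\vartheta$ and $\sigma=r\sqrt{2b/m}\tan\vartheta$, the known solutions in massless gravity \cite{Crispino,HKP}.

Next we fix $m$, $b$ and $r\in(0,b)$ and vary $R$. Integrating $\ddot\eta^{\hat1}=2m\eta^{\hat1}/r^3$ twice gives
\be\label{volterra}
\eta^{\hat1}(r)=\eta^{\hat1}(b)+\dot\eta^{\hat1}(b)\int_r^b\frac{dy}{\sqrt{W_0(y)}}
+\int_r^b\frac{dy}{\sqrt{W_0(y)}}\int_y^b\frac{2m\,\eta^{\hat1}(z)\,dz}{z^3\sqrt{W_0(z)}}.
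\ee
Its iteration converges for all real $R>-m/b^2$, because the $n$th power of the integral operator has norm at most $(2m\tau^2/r^3)^n/(2n)!$, where $\tau$ is the time of fall to $r$. Suppose that the initial data are nonnegative and not both zero. By Eq.~(\ref{W0}), every term after $\eta^{\hat1}(b)$ is an integral of a product of factors $(R+m/by_j)^{-1/2}$ against a nonnegative weight independent of $R$. For complex $R$ with ${\rm Re}\,R\geq R_0>-m/b^2$, each factor is bounded in modulus by its value at $R_0$. The sum is therefore analytic in the half plane ${\rm Re}\,R>-m/b^2$ and may be differentiated term by term. The $n$th derivative of each product has the sign $(-1)^n$. The same reasoning applies directly to $\sigma$ in Eq.~(\ref{Ssig}), so that
\be\label{CM}
(-1)^n\frac{\partial^n\eta^{\hat1}}{\partial R^n}>0,\qquad
(-1)^n\frac{\partial^n\sigma}{\partial R^n}>0,\qquad n=0,1,2,\ldots .
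\ee
In other words, {\it both functions are completely monotonic in $R$}.

The case $n=1$ proves the radial tightening observed in Ref.~\cite{HKP} for all parameter values. Two further observations of that work also follow. Equation (\ref{Ssig}) shows that $\sigma$ decreases with $m$. Moreover, an angular separation with positive initial value and velocity is positive, strictly concave in $\tau$, and vanishes at $r=0$, so it has exactly one peak. However, $\sigma$ decreases with $R$ at every $r<b$. The increase near $r=b$ reported there from the truncated series is not a property of the exact solution.

We can also locate where the series fails. As $R\downarrow-m/b^2$, $W_0$ acquires a double zero at $b$. By monotone convergence, $\sigma$ and the first iterate of Eq.~(\ref{volterra}) then tend to infinity, and hence so does $S$. The half plane above contains the disk $|R|<m/b^2$, in which $f'_b\sqrt{W_0}$ is analytic, bounded and nonzero. It follows that {\it the Taylor series in $R$ of $S$, of $\sigma$, and of both integrals in Eq.~(\ref{Ssig}) have radius of convergence exactly $m/b^2$}. For $m=10$ and $R\geq0.1$, values plotted in Ref.~\cite{HKP}, the series diverge for every $b>10$.

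We now bound the stretching. Write $S=1+H\tan\vartheta$, with $H=(1-2k^2)\sin\vartheta\cos\vartheta+G\Delta$. Differentiating and using Eq.~(\ref{ids}), we find
\bea
\frac{dH}{d\vartheta}&=&2k'^2\cos^2\vartheta+\frac{\sin\vartheta\cos\vartheta}{\Delta}\left(\Delta\tan\vartheta-k^2G\right),\\
\frac{d}{d\vartheta}\left(\Delta\tan\vartheta-k^2G\right)&=&\frac{k'^2}{\Delta}\left(\sec^2\vartheta-2k^2\sin^2\vartheta\right)>0.
\eea
The last inequality holds because $\sec^2\vartheta\geq1+\sin^2\vartheta$. Thus $0<\Delta\tan\vartheta-k^2G\leq\Delta\tan\vartheta$, and so $0<dH/d\vartheta\leq2$. Hence $H$ increases from $0$ to
\be
a(k)\equiv k'G(\pi/2)=3k'\int_0^{\pi/2}\Delta\sin^2\vartheta\,d\vartheta\leq\frac{3\pi}{4},
\ee
where we used $d(\Delta\sin\vartheta\cos\vartheta)/d\vartheta=N/\Delta-3\Delta\sin^2\vartheta$. Furthermore $0<(a-H)\tan\vartheta\leq(\pi-2\vartheta)\tan\vartheta<2$. Consequently $\Sigma=S>1$ and
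\be\label{twosided}
\left|\,S-a(k)\sqrt{b/r-1}\,\right|<1,\qquad 0<r<b.
\ee

For $R=0$ we have $a=3\pi/4$, and $S$ grows without limit as $b\to\infty$. For $R>0$ we have $b=(m/R)^{1/2}k/k'$, so the maximum of $a(k)\sqrt b$ is $\kappa(m/R)^{1/4}$, where
\be\label{kappa}
\kappa=\max_{0\leq k\leq1}\;3\sqrt{kk'}\int_0^{\pi/2}\sin^2\vartheta\sqrt{1-k^2\sin^2\vartheta}\,d\vartheta .
\ee
Therefore, {\it for every release radius,}
\be\label{bound}
S(r)<1+\kappa\left(\frac{m}{Rr^2}\right)^{1/4},\qquad\mbox{and in particular}\qquad
S_H<1+\kappa\left(\frac{2\pi T_H}{R}-1\right)^{1/4}.
\ee
Conversely, choose the $b$ that attains the maximum in Eq.~(\ref{kappa}). If $b>r$, then Eq.~(\ref{twosided}) and $\sqrt{b/r-1}\geq\sqrt{b/r}-1$ give
\be\label{lower}
\sup_bS(r)\geq\kappa\left(\frac{m}{Rr^2}\right)^{1/4}-1-\frac{3\pi}{4}\qquad(r\geq r_H).
\ee
If instead $b\leq r$, the right side is negative and Eq.~(\ref{lower}) is trivial. Letting $R\to0$ shows that $\kappa$ cannot be replaced by a smaller number.

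To estimate $\kappa$, note that $\sin^2\vartheta$ and $\sin^4\vartheta$ have averages $3/4$ and $5/8$ with the weight $(4/\pi)\sin^2\vartheta$. Jensen's inequality gives $\kappa^4\leq(3\pi/4)^4\max k^2k'^2(1-3k^2/4)^2$. This maximum lies at $k^2=(17-\sqrt{97})/24$ and is less than $0.1262$. In the other direction, we take $k^2=0.3$ and use $\sqrt{1-z}\geq1-z/2-z^2/6$ for $0\leq z\leq0.3$, which gives $\kappa\geq(3\pi/4)(0.21)^{1/4}(281/320)$. Together these yield $1.40<\kappa<1.41$.

The bound (\ref{bound}) has two immediate extensions. If the body is thrown inward from $b$, then $W_0$ in Eq.~(\ref{volterra}) is replaced by a larger function, and the stretching is smaller. If a radial dust rod of finite length is released from rest on the totally geodesic slice $t=0$, its length at equal proper time is $\int S\,db/\sqrt{f_b}$. Its ratio to the initial length therefore obeys Eq.~(\ref{bound}), with $r$ the smallest radius on the rod.

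\section{Massive graviton effects on nonradial fall}

We first take $L<\LI$ and compare the body with one falling radially from the same $b$. By Eq.~(\ref{Vp}), $V'>0$ everywhere, so every $b>r_H$ leads to capture. In this comparison, $M$ and the constants implied by $O(\cdot)$ are independent of $b$ and of $y\in[r_H,b]$. They depend only on $m$, $c$, $L$ and on positive lower bounds for $r_H$ and $\epsilon\equiv1-L^2/\LI^2$. In particular, they stay bounded as $R\to0$ at fixed $L<\sqrt{12}\,m/c$.

Equations (\ref{cubic}) and (\ref{W0}) give
\be
\chi(y)\equiv\frac{W}{W_0}=1+\frac{L^2n(y)}{m+Rby},\qquad
n(y)=\frac{m}{y^2}-\frac12\left(c-\frac{2m}{b}\right)\left(\frac1y+\frac1b\right)-R .
\ee
By Cauchy's mean value theorem, $\chi$ is a value of $V'/f'$, so $\chi\geq\epsilon$. We also have $|n|\leq M/y+R$ and $|n'|\leq M/y^2$, while $Rb/(m+Rby)\leq1/y$ and $R/(m+Rby)\leq1/y^2$. Hence $|\chi'|\leq M/y^2$.

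For a smooth function $g$ on $[r_H,b]$, define
\be
I[g]=-\frac{f'_b\sqrt{f_b}}{2}\;\fp\int_{r_H}^b\frac{g\,dy}{W_0^{3/2}},
\ee
so that $I[1]=S_H$. From Eq.~(\ref{W0}) and $f_b=W_0(r_H)$ we obtain
\be
W_0(y)\geq f'_b\,(b-y),\qquad W_0(y)\geq f_b\,r_H\left(\frac1y-\frac1b\right).
\ee
The second inequality implies
\be\label{intest}
\sqrt{f_b}\int_{r_H}^b\frac{dy}{y^2\sqrt{W_0}}\leq\frac{2}{r_H}.
\ee
Combining this with the first inequality gives
\be\label{Iest}
|g(y)-g(b)|\leq M\,\frac{b-y}{y^2}\quad\Longrightarrow\quad
\big|I[g]-g(b)S_H\big|\leq\frac{M}{r_H}.
\ee

Since $E=\sqrt{f_b}\,\rho_b/b$, the coefficients in Eq.~(\ref{J1}) at the horizon are
\be
E\alpha_H=I[g],\qquad
\beta_H=L\,I[g/\rho^2]+\frac{L\sqrt{f_b}}{b}\int_{r_H}^b\frac{dy}{\rho^2\sqrt{\chi W_0}},
\ee
where now
\be
g=\frac{\rho_b^2}{b^2}\,\frac{B}{\chi^{3/2}},\qquad
B(y)=\frac{\rho^2h}{uy^2}=1-\left(\frac1u-1\right)\frac{L^2}{y^2}.
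\ee
The definition of $u$ gives $0<1/u\leq2+cb/m$. Therefore $|B(y)-B(b)|\leq M(b-y)/y^2$, and by Eq.~(\ref{hb}) we have $\chi(b)=B(b)=1+O(1/b)$. Together with the bounds on $\chi$ and $\chi'$, this shows that $g$ and $g/\rho^2$ satisfy the hypothesis of Eq.~(\ref{Iest}), with $g(b)=1+O(1/b)$. Since $S_H=O(\sqrt b)$ by Eq.~(\ref{twosided}), Eqs.~(\ref{intest}) and (\ref{Iest}) give
\be
E\alpha_H=S_H+O(1),\qquad \beta_H=O(1).
\ee

At the horizon $|\xi|=E$ and $|\psi|=\rho_H$, so the first column of $J$ has length $S_H+O(1)$. The second has length at most one by Eq.~(\ref{J22}). For the third, $\dot r=-E$ and $h_b=ub^2\chi(b)/\rho_b^2$ give
\be
J_{13}=\frac{Lr_H\rho_b}{\rho_H\,ub^2\chi(b)}=O(1),\qquad
J_{33}=\frac{(\rho_H^2-L^2/u)\,\rho_b}{\rho_H\,b^2\chi(b)}=O(1).
\ee
We conclude that
\be\label{univ}
\Sigma_H=S_H+O(1)\qquad\mbox{uniformly in } b>r_H,\quad\mbox{for every } L<\LI .
\ee
For $R>0$, Eqs.~(\ref{bound}), (\ref{lower}) and (\ref{univ}) give the first line of Eq.~(\ref{main}). For $R=0$, Eqs.~(\ref{twosided}) and (\ref{univ}) give $\Sigma_H=(3\pi/4)\sqrt{b/r_H}+O(1)$, which is unbounded.

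It remains to consider $L\geq\LI$. Let $r_0>r_H$ be the smallest zero of $V'$. Every $b\in(r_H,r_0)$ leads to capture, and $h_b\to0$ as $b\uparrow r_0$ by Eq.~(\ref{hb}). Equation (\ref{J3}) then gives $\Sigma_H\geq Lr_H/(\rho_H\rho_bh_b)\to\infty$. This completes the proof of Eq.~(\ref{main}).

We turn to the dependence on $R$ at fixed $m$, $c$, $b$ and $L>0$, for a body that is captured when $R=0$. Then $p_0>0$ on $[0,b]$. By Eq.~(\ref{cubic}), capture persists exactly for $R<R_*$, where
\be\label{Rstar}
R_*=\min\left\{\frac{p_0(r)}{2r^2(L^2/b-r)}\;:\;0<r\leq b,\ r<L^2/b\right\}
\ee
is positive and finite. At $R=R_*$ the cubic $p$ is nonnegative on $[0,b]$ and vanishes at some $r_c$. It also has a negative root, because $p(0)$ and its leading coefficient are positive. Hence $r_c$ is its only zero in $[0,b]$, and either $r_c=b$ or $r_c$ is an interior root of multiplicity exactly two. In both cases $V(r_c)=E^2>0$, so $r_c$ lies outside the horizon. Put $\delta=R_*-R$ and fix $r<r_c$.

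If $r_c=b$, then $h_b=p(b)/(2b^2E^2)$ vanishes linearly in $\delta$, and $J_{13}(r)$ has a simple pole by Eq.~(\ref{J3}).

If $r_c<b$, then near $r_c$
\be
W(y)=\nu^2(y-r_c)^2+w\,\delta+O\!\left(|y-r_c|^3+\delta|y-r_c|\right),\qquad
w=2(b-r_c)\left(\frac{L^2}{br_c}-1\right)>0,
\ee
with $\nu>0$. In a small fixed neighborhood of $r_c$, $W$ is bounded below by a positive multiple of $(y-r_c)^2+\delta$. Outside this neighborhood the contribution to Eq.~(\ref{J11}) stays bounded. Inside it we substitute $y=r_c+\sqrt\delta\,s$ and apply dominated convergence, using $\int_{-\infty}^\infty(\nu^2s^2+w)^{-3/2}ds=2/(\nu w)$. The result is
\be\label{pole}
\lim_{R\uparrow R_*}(R_*-R)\,J_{11}(r)
=-\frac{r\sqrt{W(r)}}{\rho}\;\frac{2E^2(r_c^2+L^2)\,h(r_c)}{\rho_b\,r_c^2\,\nu w},
\ee
with the right side evaluated at $R_*$. It is strictly positive, since $h(r_c)<0$ by Eq.~(\ref{h1}).

Both estimates are locally uniform in $r\in(0,r_c)$, so they apply at the horizon too. Thus {\it for every $L>0$, the stretching at the horizon and at each fixed $r<r_c$ diverges at least as fast as $(R_*-R)^{-1}$}. The tightening (\ref{CM}) holds throughout the capture range only for exactly radial fall. For small $L$, Eq.~(\ref{Rstar}) gives $R_*\simeq27mb^2/(4L^4)$, so the divergence recedes to infinity as $L\to0$. For $m=10$, $c=1$, $b=100$ and $L=32$, the quadratic $p_0$ has no real root, and inserting $r=7$ in Eq.~(\ref{Rstar}) gives $R_*<0.49$. This lies within the range of $R$ considered in Ref.~\cite{HKP}.

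Finally, we count the caustics, which are the zeros of $\det J=J_{22}A$. Radial fall has none at $r>0$. For $L>0$, Eq.~(\ref{J22}) gives the familiar flattening into the orbital plane at $\phi=\pi/2,3\pi/2,\ldots$. The zeros of $A$ are governed by Eq.~(\ref{area}). By Eqs.~(\ref{hb}) and (\ref{h1}), $h$ does not vanish at a turning point. Hence $\dot Q$ has a double pole in $\tau$ there, $Q$ has a simple pole, and $A\neq0$. Between consecutive turning points, $Q$ increases strictly from $-\infty$ to $+\infty$. On a captured orbit it increases strictly from $-\infty$ until the singularity is reached. Therefore {\it the body has exactly one in-plane caustic between any two consecutive apsides of a bound orbit, and at most one on a captured orbit}.

The caustic on a captured orbit does occur. When $r_c<b$, the argument leading to Eq.~(\ref{pole}) also gives $Q_H\to+\infty$ as $R\uparrow R_*$. For $R$ close enough to $R_*$, the caustic thus forms outside the horizon.

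\section{Discussion}

We have determined the tidal deformation of a dust body near the Schwarzschild black hole in holographic massive gravity for all $R\geq0$ and all angular momenta. For radial fall, the closed forms (\ref{closed}) replace the fourth-order expansion of Ref.~\cite{HKP}, whose full series diverges when $b^2R>m$. The tightening seen there is the first of the infinitely many inequalities (\ref{CM}).

The main difference from massless gravity is the ceiling (\ref{main}). At $R=0$, a body can be stretched by any factor before it reaches the horizon, provided that it starts far enough away. For $R>0$, the linear term dominates the acceleration beyond $r=\sqrt{m/R}$. It exerts no radial tide on a radially falling body, but it shortens the time spent where the tide is strong. The largest stretching, about $\kappa(c^2/4mR)^{1/4}$ for small $R$, then comes from release radii of order $\sqrt{m/R}$. Angular momentum below the ISCO value changes this by a bounded amount, while at or above that value there is no ceiling.

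These results concern test dust, and the nonradial ones are first order in the size of the body. Pressure and self-gravity would matter in a real star, especially near the caustics. We have not determined how the remainder in Eq.~(\ref{univ}) grows as $L\uparrow\LI$, nor the exact boundary between captured orbits with and without an in-plane caustic. Equations (\ref{J11}) and (\ref{area}) reduce both questions to explicit integrals.

\end{document}
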